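# Exact counts of almost similar configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány and Füredi asked how many almost similar copies of a fixed pattern can occur among $n$ points, and answered the question for equilateral triangles in the plane. Balogh, Clemen, and Lidický raised the problem in $\mathbb R^d$. We solve it exactly, for all $n$, for equilateral triangles and all other regular simplices in every dimension $d\ge3$. We also solve it exactly, for all $n$, for almost every planar pattern with any number $k\ge 3$ of points. In each case a balanced iterated blowup is optimal. The main tool is a Turán-type theorem for edge colorings with no monochromatic $K_{r+1}$. Its proof develops the degree sequence method that Ascoli, He, and Yu introduced for hypergraph Ramsey numbers.

## 1 Introduction

Conway, Croft, Erdős, and Guy [10] studied how the angles spanned by a finite point set can be distributed. Motivated by their work, Bárány and Füredi [6] introduced the following extremal function.

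**Definition 1.1.** Let $A=\{a_1,\dots,a_k\}\subset\mathbb R^d$. A $k$-point set is a *$\delta$-copy* of $A$ if, for some ordering $b_1,\dots,b_k$ of it and some $\ell>0$,
$$1-\delta\le \ell\,\frac{|a_i-a_j|}{|b_i-b_j|}\le 1+\delta\qquad\text{for all } i\ne j.$$
Let $H_d(n,A,\delta)$ be the largest number of $\delta$-copies of $A$ in a set of $n$ points of $\mathbb R^d$.

The natural constructions are recursive. Write $T_r(n)$ for the Turán graph, $n_1,\dots,n_r$ for its part sizes, and $k_s(G)$ for the number of copies of $K_s$ in $G$. For $3\le s\le r$, put $g_{s,r}(0)=g_{s,r}(1)=0$ and
$$g_{s,r}(n)=k_s(T_r(n))+\sum_{j=1}^r g_{s,r}(n_j)\qquad(n\ge2).$$
We abbreviate $g_k=g_{k,k}$.

Place $k$ balanced groups of points very close to the points of $A$, and repeat inside each group. This shows that $H_d(n,A,\delta)\ge g_k(n)$ for every $\delta>0$. For the regular simplex $\Delta_s$ with $s\le d+1$ vertices, we may instead place $d+1$ groups near the vertices of $\Delta_{d+1}$. This gives $H_d(n,\Delta_s,\delta)\ge g_{s,d+1}(n)$.

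**Problem 1.2** ([6], [4]). Determine $H_d(n,A,\delta)$ for fixed small $\delta>0$.

Bárány and Füredi proved that $H_2(n,\Delta_3,\delta)=g_3(n)$ for all $n$. They also found special triangles for which $g_3(n)$ can be beaten. Balogh, Clemen, and Lidický [4] used flag algebras to show that $H_2(n,T,\delta)=(1+o(1))n^3/24$ for almost every triangle $T$. They obtained a recursion for large $n$, and the exact value when $n$ is a power of $3$. They also asked about higher dimensions, and gave the simplex construction above for equilateral triangles.

To our knowledge, no matching upper bound was known for $d\ge3$, even asymptotically. The same is true for planar patterns with $k\ge4$ points, for which [6] gives the construction and the existence of a limiting density. Counting exactly regular simplices [9] or almost congruent triangles [3] leads to different problems, with non-recursive answers.

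Our main theorem settles Problem 1.2 for regular simplices in all remaining dimensions.

**Theorem 1.3.** *Let $d\ge3$ and $3\le s\le d+1$. There is $\delta_0>0$ such that $H_d(n,\Delta_s,\delta)=g_{s,d+1}(n)$ for all $n$ and all $0<\delta<\delta_0$.*

In particular, the largest possible proportion of almost equilateral triangles among $n$ points of $\mathbb R^d$ tends to $(d-1)/(d+2)$.

We also settle the planar problem for almost every pattern. Call $A\subset\mathbb R^2$ *irregular* if no three of its points are collinear and no similarity maps an ordered triple of distinct points of $A$ to a different such triple. Irregular $k$-point patterns form an open set of full measure.

**Theorem 1.4.** *Let $k\ge3$. For almost every $k$-point set $A\subset\mathbb R^2$ there is $\delta_0>0$ such that $H_2(n,A,\delta)=g_k(n)$ for all $n$ and all $0<\delta<\delta_0$. For $k\ge4$, this holds for every irregular $A$.*

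Our starting point is the work of Ascoli, He, and Yu [2] on a Ramsey problem of Erdős and Hajnal. They color pairs of vertices so that hyperedges become monochromatic cliques. They then study the color degrees in a minimal counterexample, extract one dominant color, and induct inside its parts. For $k=3$ and $k\ge7$, they prove that an edge coloring of $K_n$ with $k$-partite color classes has at most $g_k(n)$ monochromatic copies of $K_k$. (Their $g_k$ is a maximum over all partitions. It agrees with ours by [13].)

We color a pair of points by its approximate length. These color classes need not be $(d+1)$-partite, and the cliques we count may be smaller than the largest ones. We therefore need the following theorem.

**Theorem 1.5.** *Let $r\ge4$ and $3\le s\le r$. An edge coloring of $K_n$ with no monochromatic $K_{r+1}$ has at most $g_{s,r}(n)$ monochromatic copies of $K_s$.*

As a by-product, the case $s=r$ covers the uniformities $4,5,6$ that were left as a conjecture in [2].

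Section 2 reduces Theorems 1.3 and 1.5 to a single statement, which is proved in Sections 3 and 4. Section 5 proves Theorem 1.4. Only the case $k=3$ of Theorem 1.4 and a remark in Section 6 rely on computer-assisted results, which we quote from the literature.

## 2 Proof Outline

The proof has three parts. First, we replace distances by real labels, since having almost the same length is not an equivalence relation. Second, we show that in a minimal counterexample most labels at each vertex lie in one short interval. Third, we show that all these intervals nearly coincide. The resulting dominant color has a large independent set, and induction inside that set produces a vertex of small degree.

### 2.1 Reduction to a Turán-type problem

Let $\lambda$ assign a real label to each pair of vertices of $K_n$. The *spread* of a vertex set is the difference between the largest and smallest labels on its pairs. We call $\lambda$ an *$r$-labeling* if every set of $r+1$ vertices has spread at least $1$.

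**Theorem 2.1.** *For every $r\ge4$ there is $\varepsilon>0$ such that the following holds for all $3\le s\le r$ and all $n$. In every $r$-labeling of $K_n$, at most $g_{s,r}(n)$ sets of $s$ vertices have spread at most $\varepsilon$.*

*Proof of Theorems 1.3 and 1.5 given Theorem 2.1.* Theorem 1.5 is the case of integer labels.

For Theorem 1.3, recall that $\mathbb R^d$ has no $d+2$ equidistant points. By compactness, there is $\sigma>0$ such that any $d+2$ points determine two distances with ratio at least $e^\sigma$. Hence $\lambda(xy)=\sigma^{-1}\log|x-y|$ is a $(d+1)$-labeling. A $\delta$-copy of $\Delta_s$ has spread at most $\sigma^{-1}\log\frac{1+\delta}{1-\delta}$, which is below $\varepsilon$ for small $\delta$. ∎

### 2.2 The iterated blowup

Fix $3\le s\le r$. Put $q=r-1$, $g=g_{s,r}$, and
$$f(y)=k_{s-1}(T_q(y)),\qquad \varphi(y)=k_{s-2}(T_{q-1}(y)),\qquad D(n)=g(n)-g(n-1).$$
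Throughout the paper,
$$m=\lceil n/r\rceil,\qquad a=m-1,\qquad\text{so that}\qquad ra<n\le r(a+1)\ \text{ and }\ n-m\ge qa.$$
A Turán graph is obtained from the previous one by adding a vertex to a smallest part. Hence $D(1)=0$ and
$$f(y)-f(y-1)=\varphi(y-\lceil y/q\rceil),\qquad D(n)=f(n-m)+D(m)\quad(n\ge2).\tag{1}$$
It follows that $f$ is convex and, by induction, that $D$ is nondecreasing. Thus $g$ is convex too.

We use the following known results.

* **(Z)** Zykov [16]. A $K_{q+1}$-free graph on $y$ vertices has at most $k_t(T_q(y))$ copies of $K_t$.
* **(FR)** Fisher and Ryan [11]. For $2\le t\le q$, a $K_{q+1}$-free graph with at most $\binom q2a^2$ edges has at most $\binom qta^t$ copies of $K_t$.
* **(B)** Brooks [8]. For $a\ge3$, a $K_{a+1}$-free graph of maximum degree at most $a$ is $a$-colorable.
* **(AES)** Andrásfai, Erdős, and Sós [1]. A triangle-free graph on $n$ vertices with minimum degree greater than $2n/5$ is bipartite.
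* **(GLN)** Goddard and Lyle [12], Nikiforov [14, Lemma 4]. For $r\ge3$, a maximal $K_{r+1}$-free graph on $n$ vertices with minimum degree greater than $(1-\frac2{2r-1})n$ has a vertex whose non-neighbors form an independent set.

We always count a vertex among its own non-neighbors.

**Lemma 2.2.** *Let $r,a\ge4$ and $n>ra$. Let $G$ be a $K_{r+1}$-free graph on $n$ vertices in which every vertex has at most $a+i$ non-neighbors. Suppose that either $i=1$, or both $(2r-1)(a+i)<2n$ and $5i<a+3$. Then $G$ has an independent set of size $a+1$.*

*Proof.* Suppose not. If $i=1$, then (B) shows that the complement of $G$ is $a$-colorable. Some color class has more than $r$ vertices and is a clique of $G$, a contradiction.

In the other case, put $x=a+i$. Add edges until $G$ is maximal $K_{r+1}$-free, and take a vertex $u$ from (GLN). Its non-neighbors are independent, so there are at most $a$ of them. The neighborhood of $u$ is $K_r$-free and has $n'\ge n-a$ vertices, where $(2r-3)x<2n'$. So we may repeat the argument inside it.

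After $r-2$ steps we reach a triangle-free graph on $n''\ge n-(r-2)a\ge2a+1$ vertices. It has no independent set of size $a+1$, and each vertex has at most $x<(6a+3)/5\le 3n''/5$ non-neighbors. By (AES) it is bipartite, a contradiction. ∎

### 2.3 Degree sequences

The next lemma adapts the count of primary colors in [2, Section 2.2] to intervals.

**Lemma 2.3.** *Let $\lambda$ be an $r$-labeling on an $n$-vertex set $V$, and let $0<\eta<1/2$. Assign to each vertex $v$ an interval $I(v)$ of length $\eta^2$, and put $N(v)=\{u\ne v:\lambda(uv)\in I(v)\}$. Then $V$ has a partition into sets $U_j$ with the following properties. For each $j$, the intervals $I(v)$ with $v\in U_j$ lie in a common interval of length $\eta+\eta^2$. Moreover,*
$$\sum_v|N(v)|\le\Big(1-\frac1r\Big)n^2-\Big(\frac12-\frac1r\Big)\Big(n^2-\sum_j|U_j|^2\Big)+\eta n^2.$$

*Proof.* Cut $\mathbb R$ into intervals of length $\eta$ with a uniformly random offset. Group the vertices according to the piece containing the left endpoint of $I(v)$. Two vertices whose intervals intersect are separated with probability at most $\eta$. Fix an offset that separates at most $\eta n^2$ such pairs.

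Draw an arc from $v$ to each $u\in N(v)$. The arcs inside $U_j$ have labels in an interval of length less than $1$, so their underlying graph is $K_{r+1}$-free. By Turán's theorem there are at most $(1-1/r)|U_j|^2$ of them.

There are $\frac12(n^2-\sum_j|U_j|^2)$ pairs between different groups. Such a pair carries two arcs only if its two intervals intersect. Adding these bounds proves the lemma. ∎

## 3 Induction setup and small $n$

Fix $r\ge4$ and $3\le s\le r$. The following parameter measures how far a vertex may deviate from the iterated blowup:
$$i=\begin{cases}0&\text{if } n\le r^2,\\ 2&\text{if }(s,r,a)=(3,4,12),\\ \max\left(1,\lfloor\frac{a+1}{2r-1}\rfloor\right)&\text{otherwise.}\end{cases}$$
If $n>r^2$, then $a\ge r\ge4$ and
$$\frac a{4q}\le i\le\frac{a+3}7\le\frac a4.\tag{2}$$
We need one numerical estimate, which is proved in Appendix A.

**Lemma 3.1.** *There is $\gamma=\gamma(r)>0$ such that, for all $n\ge2$,*
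$$f(n-m-i)+f(a+i)+\lfloor\gamma n^{s-1}\rfloor\le D(n).$$

Choose $0<\eta\le\min(\gamma,10^{-4}r^{-3})$, and set $\zeta=\eta^2$ and $\varepsilon=\eta^4$. Given an $r$-labeling, let $\mathcal H$ be the $s$-graph whose edges are the $s$-sets of spread at most $\varepsilon$. We will show that $\mathcal H$ always has a vertex of degree at most $D(n)$. Deleting such vertices one at a time proves Theorem 2.1.

**Assumption 3.2.** There is an $r$-labeling on an $n$-vertex set $V$ for which every vertex has degree greater than $D(n)$ in $\mathcal H$, and $n\ge2$ is minimal with this property.

If $n=49$, we also assume that all labels are integers. To arrange this, sort the labels and split them into blocks at every gap larger than $\varepsilon$. Each block has diameter at most $\binom{49}2\varepsilon<1$. Replacing each label by the index of its block gives another $r$-labeling and destroys no edge of $\mathcal H$.

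For $v\in V$, let $L_v$ be the graph on $V\setminus\{v\}$ in which $uw$ is an edge when $\{u,v,w\}$ has spread at most $\varepsilon$. Every edge of $\mathcal H$ through $v$ gives a copy of $K_{s-1}$ in $L_v$. The graph $L_v$ is $K_r$-free, since a $K_r$ together with $v$ would have spread at most $4\varepsilon<1$.

**Lemma 3.3.** *For every vertex $v$ there is an interval $I(v)$ of length $\zeta$ such that the sets*
$$N(v)=\{u\ne v:\lambda(uv)\in I(v)\},\qquad X(v)=V\setminus N(v)$$
*satisfy $|X(v)|\le a+i$.*

*Proof.* Cut $\mathbb R$ into intervals of length $\zeta$ with a random offset. Partition $V\setminus\{v\}$ according to the interval containing $\lambda(uv)$. For an edge $e\ni v$ of $\mathcal H$, the set $e\setminus\{v\}$ meets more than one class with probability at most $\varepsilon/\zeta=\zeta$. Fix an offset for which this happens to at most $\lfloor\zeta n^{s-1}\rfloor$ edges.

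Let $d_1\ge d_2\ge\cdots$ be the class sizes. By (Z),
$$\deg(v)\le\sum_jf(d_j)+\lfloor\zeta n^{s-1}\rfloor.$$
We have $\sum_j d_j=n-1=(n-m-i)+(a+i)$ and $n-m-i\ge a+i$. If $d_1\le n-m-i$, convexity gives $\sum_jf(d_j)\le f(n-m-i)+f(a+i)$. Lemma 3.1 then gives $\deg(v)\le D(n)$, a contradiction. So $d_1\ge n-a-i$, and we take $I(v)$ to be the interval of the largest class. ∎

Fix these intervals. Let $(U_j)$ be the partition from Lemma 2.3, and put $\Sigma=n^2-\sum_j|U_j|^2$. Since $|N(v)|\ge n-a-i$ and $n\ge ra+1$, that lemma gives
$$\Big(\frac12-\frac1r\Big)\Sigma\le\frac{(ri-1)n}r+\eta n^2.\tag{3}$$

**Proposition 3.4.** *The number $n$ in Assumption 3.2 is greater than $r^2$.*

*Proof.* Otherwise $i=0$ and $\eta n<1/r$, so the right side of (3) is negative. ∎

## 4 Induction for large $n$

From now on $n>r^2$, so (2) holds. Let $U$ be a largest set $U_j$, and put $b=n-|U|$. Let $K$ be an interval of length $\eta+\zeta$ containing $I(u)$ for all $u\in U$. We first show that $U$ contains most vertices.

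**Lemma 4.1.** *We have $b\le\frac23(4i-1)$.*

*Proof.* Since $r\ge4$, we have $\frac{2r}{r-2}\le4$ and $\frac{2(ri-1)}{r-2}\le4i-1$. By (2) we have $n\le2ra\le8r^2i$, so $4\eta n\le0.01(4i-1)$. Thus (3) yields
$$\Sigma\le1.01(4i-1)n.$$
Now $\Sigma\ge n^2-|U|n=bn$, and $4i-1\le3a/4<3n/16$ by (2). Hence $b<0.19n$. It follows that $\Sigma\ge2b(n-b)\ge1.62\,bn$, which gives the claim. ∎

The remaining vertices also have their intervals close to $K$.

**Lemma 4.2.** *For every vertex $v$, the distance between $I(v)$ and $K$ is at most $2\varepsilon$.*

*Proof.* Suppose this fails for $v$, so that $v\notin U$. Put $y=(8a-11)/7$. By (2) and Lemma 4.1,
$$a+i-2\le y,\qquad b-1\le\frac{8i-5}3\le\frac y3.$$

Let $u\in U$. The label $\lambda(uv)$ is at distance more than $\varepsilon$ from $K$ or from $I(v)$. In the first case, $X(u)$ contains $u$, $v$, and every neighbor of $u$ in $L_v$. In the second case, $X(v)$ contains all of these. Either way, $u$ has degree at most $a+i-2\le y$ in $L_v$.

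The other $b-1$ vertices of $L_v$ have degree at most $n-2$. Therefore
$$2e(L_v)\le(n-1)y+(b-1)(n-2-y)\le(n-1)y+\frac y3(n-2-y).$$
If $r=4$, then $n\le4a+4$, and the right side is at most
$$\frac{(8a-11)(104a+88)}{147}<6a^2.$$
If $r\ge5$, it is at most $\frac43r(a+1)y\le\frac{32}{21}ra^2\le(r-1)(r-2)a^2$.

In both cases $e(L_v)\le\binom q2a^2$. By (FR) and (1),
$$\deg(v)\le\binom q{s-1}a^{s-1}=f(qa)\le f(n-m)\le D(n),$$
a contradiction. ∎

Let $J_0$ be the closed $(\zeta+2\varepsilon)$-neighborhood of $K$. By Lemma 4.2, it contains every $I(v)$. Let $J_1$ and $J_2$ be the closed $\varepsilon$- and $2\varepsilon$-neighborhoods of $J_0$.

Our dominant color is the graph $G$ of pairs with label in $J_2$. It is $K_{r+1}$-free, since $J_2$ has length less than $1$. Every non-neighbor of $v$ in $G$ lies in $X(v)$.

**Lemma 4.3.** *The graph $G$ has an independent set of size $m$.*

*Proof.* If $i=1$, apply Lemma 2.2. If $i\ge2$ and $(s,r,a)\ne(3,4,12)$, then $(2r-1)i\le a+1$. Hence $(2r-1)(a+i)\le2ra+1<2n$, while $5i<a+3$ by (2), and Lemma 2.2 applies again. It also applies when $(s,r,a)=(3,4,12)$ and $n\ge50$, since $7\cdot14<2n$.

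The only remaining case is $(s,r,n)=(3,4,49)$, where $m=13$. Here the labels are integers, so $G$ is a single label class and $X(v)$ is exactly the set of non-neighbors of $v$. If $|X(v)|\le13$ for all $v$, use Lemma 2.2 with $i=1$. So suppose that $|X(v)|=14$ and $|N(v)|=35$ for some $v$.

We have $f(y)=\lfloor y^2/3\rfloor$ and $D(49)=f(36)+f(9)+f(3)=462$. Thus $e(L_v)\ge463$. Each edge of $L_v$ lies inside $N(v)$ or inside $X'=X(v)\setminus\{v\}$, and at most $f(35)=408$ lie inside $N(v)$. So $L_v[X']$ has at least $55$ edges on $13$ vertices, and its minimum degree is at least $55-f(12)=7$.

None of these $55$ pairs is in $G$. Hence each $u\in X'$ has at least $9$ non-neighbors in $X(v)$, counting $u$ and $v$. It therefore has at most $5$ non-neighbors in $N(v)$.

If $X(v)$ is independent in $G$, we are done. Otherwise two adjacent vertices of $X'$ have at least $25$ common neighbors. Any $25$ of these induce a triangle-free subgraph of $G$ with minimum degree at least $25-14=11$. By (AES) this subgraph is bipartite, so it has an independent set of size $13$. ∎

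We can now find a vertex of small degree.

*Proof of Theorem 2.1.* Let $W$ be an independent set of size $m$ in $G$. By the minimality of $n$, some $v\in W$ lies in at most $D(m)$ edges of $\mathcal H$ contained in $W$. Put
$$Y=\{u\notin W:\lambda(uv)\notin J_1\},\qquad j=|Y|.$$
Since $W\cup Y\subseteq X(v)$, we have $j\le i-1$. We count the edges through $v$ that are not contained in $W$.

An edge containing $v$ and some $u\in Y$ has all its labels outside $J_0$, so it lies in $X(v)$. The neighborhood of $u$ in $L_v$ is $K_{r-1}$-free. By (Z), there are at most $j\,\varphi(a+i)$ such edges.

Every other edge that we must count contains a vertex $u$ with $\lambda(uv)\in J_1$. All its labels then lie in $J_2$, so it meets $W$ only in $v$. It also avoids $Y$. By (Z), there are at most $f(n-m-j)$ such edges.

Finally, let $n-m-j<y\le n-m$. Then $y\ge3a-i+2$, so
$$y-\lceil y/q\rceil\ge\lfloor2y/3\rfloor\ge2a-i\ge a+i.$$
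By (1), this gives $f(n-m)-f(n-m-j)\ge j\,\varphi(a+i)$. Altogether,
$$\deg(v)\le D(m)+j\,\varphi(a+i)+f(n-m-j)\le D(m)+f(n-m)=D(n).$$
This contradicts Assumption 3.2. ∎

## 5 Planar patterns

We now prove Theorem 1.4. Take $s=r=k$ in Section 2.2, and write $h=k-1$. Let $p(n,k)$ be the largest product of $k$ nonnegative integers with sum $n$. Then $g=g_k$ and $f(y)=p(y,h)$. Iterating (1) gives
$$D(n)=(\theta+o(1))n^h,\qquad g(n)=\Big(\frac\theta k+o(1)\Big)n^k,\qquad\text{where }\theta=\frac1{k^h-1}.$$

We again take a minimal counterexample and induct inside the parts of its top level. That level is now a weighted hypergraph of exact copies of $A$.

### 5.1 Weighted hypergraphs

Call a $k$-graph *admissible* if two distinct edges share at most $\min(2,k-2)$ vertices. For $k\ge4$, every link of an admissible $k$-graph is admissible. Given nonnegative vertex weights $x_u$ on a $k$-graph $Q$, put
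$$P(Q)=\sum_{e\in Q}\prod_{u\in e}x_u,\qquad P_v=\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}x_u.$$

**Lemma 5.1.** *If $Q$ is admissible and the weights are integers with sum $n$, then $P(Q)\le p(n,k)$.*

The proof is in Appendix B. By approximation, countably many real weights with sum $x$ satisfy $P(Q)\le(x/k)^k$.

**Lemma 5.2.** *If $k\ge4$, $Q$ is admissible, and the weights are integers with sum $n$, then*
$$P(Q)+\sum_ug(x_u)\le g(n).$$

*Proof.* We first show that
$$f(n-w)+D(w)\le D(n)\qquad\text{for }m\le w\le n.\tag{4}$$
Put $w_t=\lceil w/k^t\rceil$ and $m_t=\lceil n/k^t\rceil$ for $t\ge0$. By (1), the two sides of (4) are the sums of $f$ over the sequences
$$(n-w,\ w_0-w_1,\ w_1-w_2,\dots)\qquad\text{and}\qquad(m_0-m_1,\ m_1-m_2,\dots).$$
Both sequences have sum $n-1$, and the differences $w_{t-1}-w_t$ are nonincreasing. So the $t$ largest terms of the first sequence sum to $\max(n-w_{t-1},\,w-w_t)$. This is at most $n-m_t$, because $m\le w\le n$. Hence the second sequence majorizes the first, and (4) follows from the convexity of $f$.

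Now induct on $n$; the case $n\le1$ is trivial. Let $v$ have the largest weight $w$.

If $w\ge m$, decrease this weight by one. The left side of the lemma drops by $P_v+D(w)$. By Lemma 5.1 for the link of $v$ and by (4), this is at most $D(n)$. The induction hypothesis finishes this case.

If $w<m$, the weights are majorized by the part sizes $n_1,\dots,n_k$ of $T_k(n)$. Since $g$ is convex, $\sum_u g(x_u)\le\sum_jg(n_j)$. Adding the bound of Lemma 5.1 completes the proof. ∎

### 5.2 Patterns with at least four points

If the conclusion of Theorem 1.4 fails for $A$, there are $\delta_t\to0$ and sets $S_t$ of $n_t$ points containing more than $g(n_t)$ $\delta_t$-copies of $A$. Choose $n_t$ minimal for $\delta_t$. Then every point of $S_t$ lies in more than $D(n_t)$ copies. Passing to a subsequence, we may assume that $n_t$ is constant or tends to infinity.

In this subsection, $k\ge4$ and $A$ is irregular. Normalize $S_t$ to contain the origin and have diameter $1$. Along a subsequence, $S_t$ converges in the Hausdorff metric to a compact set $Z$ of diameter $1$. We may also assume that the uniform measures on $S_t$ converge weakly to a probability measure $\mu$ on $Z$.

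Let $Q$ be the $k$-graph of exactly similar copies of $A$ in $Z$. By irregularity, three points of a copy determine their roles in it, and hence determine the copy. So $Q$ is admissible. Note that a convergent sequence of $\delta_t$-copies tends either to a single point or to an edge of $Q$.

**Lemma 5.3.** *The set $Z$ is finite.*

*Proof.* This is clear if $n_t$ is constant, so let $n_t\to\infty$. Give $z\in Z$ the weight $x_z=\mu(\{z\})$. We claim that
$$P_z+\theta x_z^h\ge\theta\qquad\text{for every }z\in Z.\tag{5}$$

Choose $\rho_t\to0$ so slowly that $W_t=S_t\cap B(z,\rho_t)$ is nonempty and $|W_t|/n_t\to x_z$. For large $t$ we have $W_t\ne S_t$, so $W_t$ contains at most $g(|W_t|)$ copies. By averaging, some $v_t\in W_t$ lies in at most $(\theta x_z^h+o(1))n_t^h$ of them. Fix $\rho>0$, and split the other copies through $v_t$ according to their diameter.

A copy of diameter less than $\rho$ that is not inside $W_t$ contains a point of $B(z,2\rho)\setminus W_t$, once $t$ is large. The number of these copies is at most $\big(\mu(\overline B(z,2\rho))-x_z+o(1)\big)n_t^h$.

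For copies of diameter at least $\rho$, let $C\subset Z^h$ be the compact set of ordered $h$-tuples that complete $z$ to an edge of $Q$ of diameter at least $\rho$. For large $t$, the tuples completing $v_t$ to such a copy lie in any prescribed neighborhood of $C$. By weak convergence, there are at most $(\mu^h(C)+o(1))n_t^h$ of these tuples. In $C$, any one coordinate leaves only finitely many possibilities for each of the others. By Fubini's theorem, almost every tuple of $C$ therefore consists of atoms, and $\mu^h(C)\le h!\,P_z$. So there are at most $(P_z+o(1))n_t^h$ such copies.

The total number of copies through $v_t$ exceeds $D(n_t)$. Letting $t\to\infty$ and then $\rho\to0$ proves (5).

By (5), every point of weight zero forms an edge with $h\ge3$ atoms. Three atoms lie in at most one edge, so $Z$ is countable and $\mu$ is purely atomic. Since $|Z|\ge2$, it also follows that the largest weight $w$ is less than $1$.

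Apply (5) at an atom of weight $w$, and apply Lemma 5.1 to its link. This gives
$$\Big(\frac{1-w}h\Big)^h+\theta w^h\ge\theta.$$
The left side is strictly convex in $w$, and it equals $\theta$ at $w=1/k$ and at $w=1$. Hence $w\le1/k$.

Now multiply (5) by $x_z$ and sum over $z$. By Lemma 5.1,
$$\theta\le kP(Q)+\theta\sum_zx_z^k\le k^{-h}+\theta k^{-h}=\theta.$$
Equality forces exactly $k$ atoms, each of weight $1/k$, which form an edge of $Q$. A point of weight zero would give a second edge sharing $h\ge3$ points with this one. Thus $|Z|=k$. ∎

*Proof of Theorem 1.4 for $k\ge4$.* For large $t$, partition $S_t$ into clusters according to the nearest point of $Z$. There are at least two clusters, so each has fewer than $n_t$ points.

For all large $t$, every $\delta_t$-copy either lies in one cluster or takes one point from each cluster along an edge of $Q$. Indeed, otherwise a sequence of exceptions would have a limit that is neither a point nor an edge.

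Weight the points of $Z$ by the cluster sizes. By the minimality of $n_t$, the number of copies is at most $P(Q)+\sum_zg(x_z)$. By Lemma 5.2 this is at most $g(n_t)$, a contradiction. ∎

### 5.3 Triangles

For $k=3$ we combine two known results with a coloring by $\mathbb F_3$. A *tight component* of a 3-graph is a maximal set of edges connected through intersections of size two.

* Ascoli, He, and Yu [2, Theorem 1.5] proved that an $n$-vertex 3-graph whose tight components are all tripartite has at most $g_3(n)$ edges.
* Balogh, Clemen, and Lidický [4, Sections 2.2 and 3.1] found a finite family $\mathcal F$ of 3-graphs with two properties. First, for almost every triangle and all small $\delta$, the 3-graph of $\delta$-copies in any planar set is $\mathcal F$-free. Second, let an $\mathcal F$-free 3-graph have $n$ vertices, with $n$ large, and minimum degree at least $(1/8-o(1))n^2$. Then it has a partition into three nonempty parts such that each edge lies in one part or meets all three.

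*Proof of Theorem 1.4 for $k=3$.* Identify the plane with $\mathbb C$, and let $A=\{0,1,z\}$. For almost every $z$, the first property of $\mathcal F$ holds, and $z$ and $\bar z$ are algebraically independent over $\mathbb Q$. Suppose the theorem fails for such an $A$, and take $S_t$ as in the first paragraph of Section 5.2.

If $n_t\to\infty$, the second property of $\mathcal F$ applies, since $\theta=1/8$. Let the three parts have sizes $y_1,y_2,y_3$. By minimality, there are at most $y_1y_2y_3+\sum_jg_3(y_j)\le g_3(n_t)$ copies, a contradiction.

If $n_t$ is constant, we may assume that the 3-graph of copies is the same for all $t$. It suffices to show that each of its tight components is tripartite. Consider the ring
$$R=\mathbb Z\Big[z,\ \bar z,\ \frac1{z(z-1)\bar z(\bar z-1)}\Big]\subset\mathbb C.$$
By algebraic independence, sending $z$ and $\bar z$ to $-1$ defines a ring homomorphism $R\to\mathbb F_3$.

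Fix a tight component. For each $t$, apply a similarity that sends two vertices of a fixed edge of the component to $0$ and $1$. Suppose two vertices of an edge converge to points $u,v\in R$, with $v-u$ a unit. Along a subsequence, the third vertex converges to a point $w$ such that $\{u,v,w\}$ is similar to $A$. Up to sign and complex conjugation, each of
$$\frac{w-u}{v-u}\qquad\text{and}\qquad\frac{w-v}{v-u}$$
is a ratio of two of the numbers $1,z,z-1$. So $w\in R$, and both $w-u$ and $w-v$ are units.

Repeating this step through the component, we find that all its vertices converge to points of $R$. The differences within each edge are units, so they have nonzero images in $\mathbb F_3$. The homomorphism therefore gives a tripartition. ∎

## 6 Concluding Remarks

The deduction of Theorem 1.3 used very little geometry. It works in any finite-dimensional normed space whose largest equidistant set has $r\ge4$ points. In such a space, for small $\delta$, the maximum number of $\delta$-copies of an equidistant $s$-set is $g_{s,r}(n)$ for all $n$ and all $3\le s\le r$.

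Balogh, Clemen, and Lidický also observed that every acute triangle $T$ is the face of a tetrahedron with four congruent faces. Hence $H_d(n,T,\delta)\ge g_{3,4}(n)=(2/5+o(1))\binom n3$ for $d\ge3$. A random coloring of lengths shows that this is optimal in a weaker sense than in our main theorems.

**Proposition 6.1.** *For every $d\ge3$ and almost every acute triangle $T$,*
$$\lim_{\delta\to0}\ \limsup_{n\to\infty}\ H_d(n,T,\delta)\Big/\binom n3=\frac25.$$

*Proof.* Let $T$ have side lengths $\ell_1,\ell_2,\ell_3$, with $\log(\ell_1/\ell_2)$ and $\log(\ell_2/\ell_3)$ linearly independent over $\mathbb Q$. Given $\xi>0$, Kronecker's theorem provides a real $\tau$ such that both $\tau\log(\ell_1/\ell_2)$ and $\tau\log(\ell_2/\ell_3)$ are within $\xi$ of $1/3$ modulo $1$.

Cut $\mathbb R/\mathbb Z$ into three equal arcs with a random offset. Color each pair $xy$ by the arc containing $\tau\log|x-y|$. For small $\delta$, each $\delta$-copy is rainbow with probability $1-O(\xi)$. By [5], a 3-edge-colored $K_n$ has at most $(2/5+o(1))\binom n3$ rainbow triangles. Now let $\xi\to0$. ∎

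We do not know whether this density equals $2/5$ for a fixed small $\delta$. We also do not know the answer for obtuse triangles when $d\ge3$.

Finally, our proof of Theorem 1.5 needs $r\ge4$. For $r=3$, a vertex of the required degree may have only about half of its edges in its most common color. We expect that the statement remains true.

**Conjecture 6.2.** *An edge coloring of $K_n$ with no monochromatic $K_4$ has at most $g_3(n)$ monochromatic triangles.*

## Appendix A. Proof of Lemma 3.1

Let $E=D(n)-f(n-m-i)-f(a+i)$. It suffices to show that $E\ge0$ for all $n\ge2$ and that $E=\Omega_r(n^{s-1})$ for large $n$. We can then take $\gamma$ so small that the floor in the lemma vanishes for the finitely many other $n$.

If $n\le r^2$, then $D(m)=f(a)$ and $E=0$. So let $n>r^2$, and put $z=i/a$. By (2), $1/(4q)\le z\le1/4$. Since $f$ is convex and $n-m\ge qa$,
$$E\ge f(qa)-f(qa-i)-f(a+i)+D(a+1).\tag{6}$$
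Maclaurin's inequality gives $f(y)\le\binom q{s-1}(y/q)^{s-1}$, with equality when $q$ divides $y$.

**Case $s\ge4$.** Both $(q-z)/q$ and $(1+z)/q$ are less than $1$, so
$$f(qa-i)+f(a+i)\le f(qa)\,\frac{(q-z)^3+(1+z)^3}{q^3}.$$
We have $q^3-(q-z)^3\ge3qz(q-z)\ge33/16$ and $(1+z)^3\le125/64$. Thus $E\ge f(qa)/(10q^3)$, as required.

**Case $s=3$.** We first prove that, for every integer $y\ge0$,
$$D(y+1)\ge\frac{r-2}{2(r+1)}\,y^2-\frac{r+1}{24}.\tag{7}$$
If $y<r$, then $D(y+1)=\binom y2$. Inequality (7) becomes $\frac y2-\frac{3y^2}{2(r+1)}\le\frac{r+1}{24}$, which holds for all real $y$.

Otherwise, write $y=rb+c$ with $b\ge1$ and $0\le c<r$. By (1),
$$D(y+1)-D(b+1)=f(qb+c)=\binom q2b^2+(q-1)bc+\binom c2.$$
Subtracting $\frac{r-2}{2(r+1)}(y^2-b^2)$ from the right side leaves
$$\frac{(r-2)bc}{r+1}+\binom c2-\frac{(r-2)c^2}{2(r+1)}\ge\frac{c(r-5+3c)}{2(r+1)}\ge0.$$
So (7) follows by induction.

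Substituting (7) and the bound on $f$ into (6) gives
$$E\ge-\frac{r-2}{r-1}\,a^2\psi(z)-\frac{r+1}{24},\qquad\text{where }\psi(z)=z^2-(r-2)z+\frac1{r+1}.$$
The function $\psi$ is decreasing on $[0,1/4]$. Since $E$ is an integer, $E>-1$ implies $E\ge0$. The following cases complete the proof.

* If $r\ge5$, then $\psi(z)\le\psi(\frac1{4q})\le\frac1{256}-\frac3{16}+\frac16<-\frac1{60}$. Hence $E\ge a^2/80-(r+1)/24$, which exceeds $-1$ because $a\ge r$.
* If $r=4$ and $a\ge20$, then $i\ge3$ and $a\le7i+5$. So $z\ge3/26$ and $\psi(z)<-\frac1{60}$. Hence $E\ge a^2/90-5/24$.
* If $r=4$ and $4\le a\le10$, then $i=1$. If $r=4$ and $12\le a\le19$, then $i=2$. In both ranges $a^2\psi(z)=i^2-2ai+a^2/5\le1$, so $E\ge-\frac23-\frac5{24}>-1$.
* If $r=4$ and $a=11$, then $i=1$ and $D(12)=f(9)+f(2)=28$. So (6) gives $E\ge363-341-48+28=2$. ∎

## Appendix B. Proof of Lemma 5.1

Bollobás [7] and Sidorenko [15] proved the following for $k=3$ and $k=4$, respectively. If an $n$-vertex $k$-graph has no three edges $e_1,e_2,e_3$ with $|e_1\cap e_2|=k-1$ and $e_1\triangle e_2\subseteq e_3$, then it has at most $p(n,k)$ edges.

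The blowup of an admissible $Q$ with part sizes $x_u$ has this property. Indeed, two of its edges that share $k-1$ vertices come from the same edge of $Q$, so their symmetric difference lies in a single part. This proves the lemma for $k\le4$.

Let $k\ge5$, so that $h=k-1\ge4$. We induct on $k$ and then on $n$. We may assume that all weights are positive and $n\ge k$. Write $n=ka+c$ with $1\le c\le k$. It suffices to find a vertex $u$ with
$$P_u\le\tau:=p(n,k)-p(n-1,k)=p(n-m,h)=a^h(1+1/a)^{c-1},$$
since we can then decrease its weight by one.

Let $v$ have the largest weight $w$, and put $N=n-w$. If $w\ge m$, then $P_v\le p(n-w,h)\le\tau$ by induction on $k$. So assume $w\le a$.

Every pair of vertices lies in at most one edge of the link of $v$. We bound $P_v$ by distributing the weight of each link edge over its pairs. This plays the role of the Loomis–Whitney step in [2, Section 5].

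By Muirhead's inequality, $\prod_jy_j\le\frac1{h(h-1)}\sum_{j\ne l}y_j^{h-1}y_l$ for nonnegative $y_1,\dots,y_h$. Also, $y^{h-2}(N-y)$ is increasing on $[0,w]$, because $w\le N/h$. Hence
$$P_v\le\frac1{h(h-1)}\sum_{u\ne v}x_u^{h-1}(N-x_u)\le F(w):=\frac{w^{h-2}(n-w)(n-2w)}{h(h-1)}.$$
The function $F$ is increasing on $(0,a]$, since there $wF'(w)/F(w)\ge2-\frac14-\frac23>0$. Below we use Bernoulli's inequality $1+t/a\le(1+1/a)^t$ for $t\ge1$.

**Case $w\le a-1$.** Both $\frac{c+1}h$ and $\frac{c+2}{h-1}$ are at most $\frac{c+1}2$. Therefore
$$\frac{F(a-1)}{a^h}=\Big(1-\frac1a\Big)^{h-2}\Big(1+\frac{c+1}{ha}\Big)\Big(1+\frac{c+2}{(h-1)a}\Big)\le\Big(1+\frac1a\Big)^{-2+(c+1)}=\frac\tau{a^h}.$$

**Case $w=a$ and $c\ge3$.** Both $\frac ch$ and $\frac c{h-1}$ are at most $\frac{c-1}2$. Therefore
$$\frac{F(a)}{a^h}=\Big(1+\frac c{ha}\Big)\Big(1+\frac c{(h-1)a}\Big)\le\Big(1+\frac1a\Big)^{c-1}=\frac\tau{a^h}.$$

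**Case $w=a$ and $c\le2$.** We may assume that $v$ lies in an edge. Choose an edge $e\ni v$ for which the total weight $S$ of $e\setminus\{v\}$ is largest. The weight outside $e$ is $R=ha+c-S\ge c$, so there is a vertex $u\notin e$.

Every edge through $u$ has at least $k-3\ge2$ vertices outside $e\cup\{u\}$. Any two of them, together with $u$, determine that edge. Consequently
$$P_u\le a^{k-3}(R-1)^2/2.$$
This is at most $a^h\le\tau$ if $R-1\le\sqrt2\,a$. That condition always holds when $a=1$, because then $S=h$ and $R=c$.

So suppose that $a\ge2$ and $S<ha-\sqrt2\,a+c-1$. By Maclaurin's inequalities, the weights of each link edge of $v$ satisfy
$$\prod_jy_j\le\Big(\frac Sh\Big)^{h-2}\binom h2^{-1}\sum_{j<l}y_jy_l.$$
Summing over the link and using $N=ha+c$ and $h\ge4$, we obtain
$$\frac{P_v}{a^h}\le\frac h{h-1}\Big(\frac S{ha}\Big)^{h-2}\Big(1+\frac c{ha}\Big)^2\le\frac43\exp\Big(-\frac{\sqrt2}2+\frac{2c-1}{2a}\Big)<\frac23\exp\Big(\frac{2c-1}{2a}\Big).$$
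For $c=1$, this is at most $\frac23e^{1/4}<1$. For $c=2$, we need $\frac23e^{3t/2}\le1+t$ at $t=1/a\in[0,1/2]$. This holds at both endpoints, and hence throughout by convexity. In both cases $P_v\le\tau$. ∎
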